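# Short proofs of Denisov's two theorems on the preservation of absolutely continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov proved that absolutely continuous spectrum survives weighted square-summable potentials on the Cayley tree, and Hilbert–Schmidt off-diagonal perturbations of block operators. We give a short proof of each theorem. On the tree we work with the untruncated operator at complex energy. There the imaginary part of the Green function is an exact average over vertices, and one application of Jensen's inequality reduces the theorem to an elementary contour estimate. The proof uses no factorization theorem, eigenvalue sums, or semicontinuity of entropy. For block operators, one explicit unitary conjugation reduces the theorem to a trace class perturbation.

## 1. The theorems, earlier proofs, and what is new

The paper [D] has two sections, each with one main theorem. We prove both.

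Let $\mathbb B$ be the infinite tree in which every vertex has degree 3. Fix a vertex $O$ and delete one of the three branches at $O$. What remains is a binary tree $T$ rooted at $O$. Write $|x|$ for the distance from $x$ to $O$. For a bounded real function $V$ on $\mathbb B$, define
$$(Hu)(x)=\sum_{y\sim x}u(y)+V(x)u(x)\qquad\text{on }\ell^2(\mathbb B),$$
and let $H_T$ be the compression of $H$ to $\ell^2(T)$.

**Theorem A** ([D, Theorem 2.1]). *Suppose that*
$$S:=\sum_{x\in T}2^{-|x|}V(x)^2<\infty .$$
*Then $[-2\sqrt2,2\sqrt2]\subseteq\sigma_{ac}(H_T)\subseteq\sigma_{ac}(H)$. If $V(x)\to0$ as $|x|\to\infty$ in $T$, the first inclusion is an equality.*

In [D] the decay $V\to0$ is assumed throughout.

**Theorem B** ([D, Theorem 1.2]). *Let $H_1,H_2$ be bounded self-adjoint operators, let $W$ be Hilbert–Schmidt, and put*
$$M=\begin{pmatrix}H_1&W\\ W^*&H_2\end{pmatrix}.$$
*If $a<b$, $\sigma_{ess}(H_2)\subseteq[b,\infty)$ and $[a,b]\subseteq\sigma_{ac}(H_1)$, then $[a,b]\subseteq\sigma_{ac}(M)$.*

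### Earlier proofs

Theorem A is the tree version of the Deift–Killip theorem [DeK]. Its Euclidean analogue is Simon's $L^2$ conjecture, to which the recent preprint [BY] gives a counterexample.

Denisov's proof first truncates $V$. It applies Simon's factorization theorem for meromorphic Herglotz functions [S] to obtain a step-by-step sum rule, and controls the eigenvalue terms by interlacing. It then iterates the resulting inequality through the tree. Finally it removes the truncation using the Killip–Simon semicontinuity theorem for entropy [KS].

Denisov and Kiselev [DK] refined the sum rule argument to obtain the strongest form of this $\ell^2$ result that I know. They show that it suffices for a bounded $V$ to be square summable along a set of rays of positive measure; see also [D2, Theorem 2.1]. Kupin [Ku] gave another proof, and higher order results, using perturbation determinants. His proof also uses truncation, sum rules with eigenvalue terms, and semicontinuity.

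The only proof of Theorem B that I know is the one in [D]. It quotes the case of separated spectra, which rests on the theory of reducing graph subspaces and operator Riccati equations [AMM]. It reduces to that case by comparing regularized contour integrals of two block resolvents.

### What is new

The contribution of this paper is the two proofs. For Theorem A there are two simplifications.

1. **Working at complex energy removes truncation, iteration and semicontinuity.** Identity (6) below holds for every bounded potential and is already an average with respect to a probability measure on $T$. Jensen's inequality is applied once, and Fatou's lemma takes us to real energies.
2. **The sum rule is not needed.** The required inequality follows from Cauchy's theorem on a half-annulus and the fact that $0<\arg g<\pi$ when $\operatorname{Im}g>0$. Zeros, poles, Blaschke products and interlacing never appear.

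The argument gives Denisov's entropy bound with the same constant. A few more lines give the Denisov–Kiselev refinement.

For Theorem B, a geometric series replaces both the graph subspace theory and the contour integrals. The argument also preserves spectral multiplicity and needs no ordering of the two spectra.

Several ingredients are borrowed. The weight $\sin^2\theta$ comes from [KS]. The expansion (2) and the use of concavity of the logarithm on the tree are in [D]. The product formula (5) is standard for trees, and [Ku] contains a real-energy counterpart of (6) for finitely supported potentials. Using the argument of a Herglotz function in trace formulas is an idea from the theory of Krein's spectral shift function; see [GS]. The unitary in Section 3 is the first-order Schrieffer–Wolff transformation [SW], and the series defining it is the classical solution of Sylvester's equation [BR].

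### Standard facts used

Apart from the spectral theorem and basic analysis, we use three textbook results.

* **Fatou's theorem** [G, §I.5]. Let $\mu$ be a finite positive measure on $\mathbb R$, and let $\mu'$ be the density of its absolutely continuous part. For a.e. $s$, we have $\operatorname{Im}\int(\lambda-t)^{-1}d\mu(t)\to\pi\mu'(s)$ as $\lambda\to s$ nontangentially from the lower half-plane.
* **Weyl's theorem** [K, Theorem IV.5.35]. Compact perturbations preserve the essential spectrum.
* **The Kato–Rosenblum theorem** [K, Theorem X.4.4]. Self-adjoint operators whose difference is trace class have unitarily equivalent absolutely continuous parts.

The last two are also used in [D]. In the proof of Theorem A they enter only in the routine final step.

## 2. Proof of Theorem A

Let $D=\{z:|z|<1,\ \operatorname{Im}z>0\}$. For $z\in D$ put $\lambda=z+z^{-1}$, so that
$$-\operatorname{Im}\lambda=(|z|^{-2}-1)\operatorname{Im}z>0. \tag{1}$$
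For $0<r<1$ we average over the semicircle of radius $r$ with a weight of total mass one:
$$\langle h\rangle_r=\frac2\pi\int_0^\pi h(re^{i\theta})\sin^2\theta\,d\theta .$$

**Lemma.** *Let $\nu$ be a compactly supported probability measure on $\mathbb R$ with mean $a$ and variance $1$. Put $g(z)=\int(\lambda-t)^{-1}d\nu(t)$. Then for $0<r<1$,*
$$\Big\langle\frac{\operatorname{Im}g}{\operatorname{Im}z}\Big\rangle_r\le1,
\qquad
\Big\langle\log\Big|\frac gz\Big|^2\Big\rangle_r\ge-\frac{a^2}2 .$$

*Proof.* In $D$ the function $g$ is holomorphic, $\operatorname{Im}g>0$, and $|g|\le1/|\operatorname{Im}\lambda|$. Near $0$ we have power series with real coefficients:
$$\frac{g(z)}z=\int\frac{d\nu(t)}{1-tz+z^2}=1+az+a^2z^2+\cdots,
\qquad
\log\frac{g(z)}z=az+\frac{a^2}2z^2+\cdots. \tag{2}$$
Fix $\rho\in(0,r)$ so small that, on a neighbourhood of $\{|z|\le\rho\}$, the function $g/z$ is holomorphic and $|g/z-1|<1$.

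For $0<\varepsilon<(1-r)/2$ put $g_\varepsilon(z)=g(z+i\varepsilon)$. This function is holomorphic, with positive imaginary part, near the closed half-annulus $\{\rho\le|z|\le r,\ \operatorname{Im}z\ge0\}$. Let $\Phi_\varepsilon$ be either of the functions
$$g_\varepsilon(z)\Big(\frac1{z^2}-\frac1{r^2}\Big),
\qquad
\frac{\log g_\varepsilon(z)-\log z}{z}\Big(\frac zr-\frac rz\Big)^2,$$
with arguments taken in $[0,\pi]$.

In both cases $\operatorname{Im}\Phi_\varepsilon\ge0$ on the segments $[-r,-\rho]$ and $[\rho,r]$. For the first function this is clear. For the second it holds because $\arg g_\varepsilon-\arg z$ is positive for $z>0$ and negative for $z<0$. Let $C_s$ be the upper semicircle of radius $s$, oriented counterclockwise. Cauchy's theorem gives
$$\operatorname{Im}\int_{C_r}\Phi_\varepsilon\,dz\ \le\ \operatorname{Im}\int_{C_\rho}\Phi_\varepsilon\,dz. \tag{3}$$

*The right side of (3).* The difference $\log g_\varepsilon-\log z$ has imaginary part in $(-\pi,\pi)$, so it is the principal logarithm of $g_\varepsilon/z$. Hence, as $\varepsilon\to0$, either $\Phi_\varepsilon$ converges uniformly on $C_\rho$ to a Laurent series with real coefficients. The integral $\int_{C_\rho}z^n\,dz$ is real for $n\ne-1$ and equals $i\pi$ for $n=-1$. So the right side tends to $\pi$ times the residue at $0$. By (2), the limits in the two cases are
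$$\pi\qquad\text{and}\qquad \pi r^2a^2/2 .$$

*The left side of (3).* Substituting $z=re^{i\theta}$ gives, in the two cases,
$$2\int_0^\pi\frac{\operatorname{Im}g_\varepsilon}{\operatorname{Im}z}\,\sin^2\theta\,d\theta
\qquad\text{and}\qquad
2\int_0^\pi\Big(-\log\Big|\frac{g_\varepsilon}z\Big|^2\Big)\sin^2\theta\,d\theta .$$
The first integrand is nonnegative. The second is bounded below uniformly in $\varepsilon$ and $\theta$, because (1) gives $|g_\varepsilon|\le c_r/\sin\theta$ on $C_r$. Let $\varepsilon\to0$ and apply Fatou's lemma. Since $r<1$, both inequalities follow. $\square$

### Step 1. An exact average

Put $J=H_T/\sqrt2$. Write $y\preceq x$ if $y$ lies on the path from $O$ to $x$, endpoints included, and let $T_y=\{x:y\preceq x\}$. Let $J_y$ be the compression of $J$ to $\ell^2(T_y)$, and let $\mu_y$ be the spectral measure of $J_y$ for the vector $\delta_y$. Set
$$g_y(z)=\int\frac{d\mu_y(t)}{\lambda-t}.$$
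The measure $\mu_y$ has mean $V(y)/\sqrt2$ and second moment $\|J_y\delta_y\|^2=V(y)^2/2+1$. Its variance is therefore $1$. With $p=\operatorname{Im}g_O/\operatorname{Im}z$, the Lemma gives
$$\langle p\rangle_r\le1,\qquad \big\langle\log|g_y/z|^2\big\rangle_r\ge-\tfrac14V(y)^2 . \tag{4}$$

Let $z\in D$, $r=|z|$ and $u=(\lambda-J)^{-1}\delta_O$, so that $u(O)=g_O$. If $x$ has parent $x'$, restricting the equation $(\lambda-J)u=\delta_O$ to $T_x$ gives
$$(\lambda-J_x)(u|_{T_x})=2^{-1/2}u(x')\,\delta_x .$$
Thus $u(x)=2^{-1/2}g_x\,u(x')$, and so
$$u(x)=2^{-|x|/2}\prod_{y\preceq x}g_y . \tag{5}$$
By the spectral theorem, $\operatorname{Im}g_O=-\operatorname{Im}\lambda\cdot\|u\|^2$. By (1), this says $p=(r^{-2}-1)\|u\|^2$. The product in (5) has $|x|+1$ factors, so
$$p=\sum_{x\in T}w_xP_x,\qquad
w_x=(1-r^2)\Big(\frac{r^2}2\Big)^{|x|},\qquad
P_x=\prod_{y\preceq x}\Big|\frac{g_y}z\Big|^2 . \tag{6}$$
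Summing a geometric series gives $\sum_{x\in T_y}w_x=(r^2/2)^{|y|}$. In particular, $w$ is a probability measure on $T$.

### Step 2. Jensen's inequality

By (6), $\log p\ge\sum_xw_x\log P_x$. We may average this term by term, since $\log^+P_x\le P_x$ and $\sum_xw_x\langle P_x\rangle_r=\langle p\rangle_r\le1$. Using (4), we obtain
$$\langle\log p\rangle_r\ \ge\ -\frac14\sum_xw_x\sum_{y\preceq x}V(y)^2
\ =\ -\frac14\sum_y\Big(\frac{r^2}2\Big)^{|y|}V(y)^2\ \ge\ -\frac S4 . \tag{7}$$

### Step 3. Real energies

For $0<\theta<\pi$ and $z=re^{i\theta}$,
$$\lambda-2\cos\theta=\frac{(1-r)^2}r\cos\theta-i\,\frac{1-r^2}r\sin\theta .$$
So $\lambda\to2\cos\theta$ nontangentially as $r\uparrow1$. By Fatou's theorem, for a.e. $\theta$,
$$p(re^{i\theta})\to p_*(\theta):=\frac{\pi\mu_O'(2\cos\theta)}{\sin\theta}.$$
Fix $\eta>0$. The function $t\mapsto\eta t-\log t$ is bounded below, and (4) and (7) give $\langle\eta p-\log p\rangle_r\le\eta+S/4$. By Fatou's lemma the same bound holds for $p_*$. Drop the nonnegative term $\eta p_*$ and let $\eta\to0$:
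$$\frac2\pi\int_0^\pi\log\Big(\frac{\pi\mu_O'(2\cos\theta)}{\sin\theta}\Big)\sin^2\theta\,d\theta\ \ge\ -\frac S4 . \tag{8}$$
This is Denisov's entropy bound. The positive part of the integrand is integrable because $\mu_O'\in L^1$. Hence $\mu_O'>0$ a.e. on $[-2,2]$, and $[-2\sqrt2,2\sqrt2]\subseteq\sigma_{ac}(H_T)$.

### Step 4. The remaining inclusions

Cutting the edge that joins $T$ to the rest of $\mathbb B$ changes $H$ by an operator of rank two. So $\sigma_{ac}(H_T)\subseteq\sigma_{ac}(H)$ by the Kato–Rosenblum theorem.

The adjacency operator of $T$ is $\sqrt2\,(U+U^*)$, where $U$ is the isometry
$$U\delta_x=2^{-1/2}\sum_{y\text{ child of }x}\delta_y .$$
Its norm is therefore at most $2\sqrt2$. If $V\to0$ on $T$, then multiplication by $V$ is compact on $\ell^2(T)$, and Weyl's theorem gives
$$\sigma_{ac}(H_T)\subseteq\sigma_{ess}(H_T)\subseteq[-2\sqrt2,2\sqrt2].$$
This proves Theorem A. $\blacksquare$

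**Remark (the Denisov–Kiselev refinement).** Let $V$ be bounded, with $S$ possibly infinite. Let $\omega_0=O,\omega_1,\dots$ be a uniformly random ray in $T$. Put
$$Q=\frac14\sum_{n\ge0}V(\omega_n)^2,\qquad Z=\mathbb E\,e^{-Q},$$
and assume $Z>0$. Let $N$ be independent of the ray, with $\mathbb P(N=n)=(1-r^2)r^{2n}$ for $n\ge0$. Let $\mathbb E^*$ denote expectation with density $e^{-Q}/Z$. Then (6) gives
$$p=\mathbb E\,P_{\omega_N}\ge Z\,\mathbb E^*\big[e^QP_{\omega_N}\big].$$
Exactly as in Step 2, Jensen's inequality and (4) give
$$\langle\log p\rangle_r\ge\log Z+\mathbb E^*\big[Q+\langle\log P_{\omega_N}\rangle_r\big]\ge\log Z .$$
Step 3 now yields (8) with $\log Z$ in place of $-S/4$.

## 3. Proof of Theorem B

We prove a stronger local statement.

**Proposition.** *Let $H_1,H_2$ be bounded self-adjoint operators on Hilbert spaces $\mathcal H_1,\mathcal H_2$. Let $W:\mathcal H_2\to\mathcal H_1$ be Hilbert–Schmidt, and define $M$ as in Theorem B. If $I$ is a bounded open interval whose closure misses $\sigma(H_2)$, then the absolutely continuous parts of $M$ and $H_1$ in $I$ are unitarily equivalent.*

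*Proof.* After subtracting a constant from $H_1$ and $H_2$, we may assume $I=(-d,d)$. Let $E$ be the spectral projection of $H_1$ for $I$. Then $\|H_1^nE\|\le d^n$ and $d\,\|H_2^{-1}\|<1$. Therefore
$$X=\sum_{n\ge0}H_1^nEWH_2^{-n-1}$$
converges in Hilbert–Schmidt norm, and telescoping gives $XH_2-H_1X=EW$. Put
$$K=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad M_0=H_1\oplus H_2 .$$
Then $K$ is Hilbert–Schmidt, $e^K$ is unitary because $K^*=-K$, and
$$M_0K-KM_0=-\begin{pmatrix}0&EW\\W^*E&0\end{pmatrix}.$$

Write $\equiv$ for equality modulo trace class operators. A product of bounded operators with two Hilbert–Schmidt factors is trace class. Hence $e^{\pm K}\equiv1\pm K$ and $KMK\equiv0$. Since $M-M_0$ is also Hilbert–Schmidt,
$$e^{-K}Me^K\ \equiv\ M+MK-KM\ \equiv\ M+M_0K-KM_0
\ =\ \begin{pmatrix}H_1&(1-E)W\\W^*(1-E)&H_2\end{pmatrix}.$$

The last operator is a direct sum $H_1|_{\operatorname{Ran}E}\oplus L$, where $L$ acts on $\operatorname{Ran}(1-E)\oplus\mathcal H_2$. The operator $L$ is a compact perturbation of $H_1|_{\operatorname{Ran}(1-E)}\oplus H_2$, which has no spectrum in $I$. By Weyl's theorem, $L$ has no absolutely continuous spectrum in $I$. The Kato–Rosenblum theorem finishes the proof. $\square$

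Now assume the hypotheses of Theorem B. The set $\sigma(H_2)\cap[a,b)$ consists of isolated eigenvalues, so it is countable. Every other point of $[a,b)$ lies in an interval $I$ as in the Proposition. Such a point belongs to $\sigma_{ac}(H_1)$, and hence to $\sigma_{ac}(M)$. These points are dense in $[a,b]$, and $\sigma_{ac}(M)$ is closed. Thus $[a,b]\subseteq\sigma_{ac}(M)$. $\blacksquare$

## References

[AMM] S. Albeverio, K. A. Makarov, A. K. Motovilov, *Graph subspaces and the spectral shift function*, Canad. J. Math. 55 (2003), 449–503.

[BR] R. Bhatia, P. Rosenthal, *How and why to solve the operator equation $AX-XB=Y$*, Bull. London Math. Soc. 29 (1997), 1–21.

[BY] S. Becker, M. Yang, *Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture*, arXiv:2610.31637.

[D] S. A. Denisov, *On the preservation of absolutely continuous spectrum for Schrödinger operators*, J. Funct. Anal. 231 (2006), 143–156; arXiv:math-ph/0501046. Theorem numbers refer to the arXiv version.

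[D2] S. A. Denisov, *Multidimensional $L^2$ conjecture: a survey*, arXiv:1203.4255.

[DeK] P. Deift, R. Killip, *On the absolutely continuous spectrum of one-dimensional Schrödinger operators with square summable potentials*, Comm. Math. Phys. 203 (1999), 341–347.

[DK] S. A. Denisov, A. Kiselev, *Spectral properties of Schrödinger operators with decaying potentials*, Proc. Sympos. Pure Math. 76, Part 2, Amer. Math. Soc., 2007; arXiv:math/0509668.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GS] F. Gesztesy, B. Simon, *The xi function*, Acta Math. 176 (1996), 49–71.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KS] R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003), 253–321.

[Ku] S. Kupin, *Absolutely continuous spectrum of a Schrödinger operator on a tree*, arXiv:0802.1080.

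[S] B. Simon, *A canonical factorization for meromorphic Herglotz functions on the unit disk and sum rules for Jacobi matrices*, J. Funct. Anal. 214 (2004), 396–409.

[SW] J. R. Schrieffer, P. A. Wolff, *Relation between the Anderson and Kondo Hamiltonians*, Phys. Rev. 149 (1966), 491–492.
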